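\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bk}{\boldsymbol{\varkappa}}
\newcommand{\bt}{\boldsymbol{\vartheta}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}
\title[The quantum nonadapted It\^o formula]{A Short Proof of the Quantum
Nonadapted It\^o Formula in Fock Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum It\^o formula; Nonadapted integrals; Integral-sum kernels;
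Indefinite metric}

\begin{abstract}
A short proof is given of Belavkin's theorem that relatively bounded
operator-valued kernels form a $\star$-algebra, represented in the Fock scale,
whose processes obey a nonadapted quantum It\^o formula. The multiplicativity
of the representation is obtained for all kernels at once, by evaluating one
indefinite scalar product with Fubini's theorem. No exponential vectors are
used, no kernel is approximated, and no integral-sum is substituted into
another. The It\^o formula is then read off from a finite telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

The quantum stochastic (QS) calculus of Hudson and Parthasarathy [1] rests on
a product rule for integrals of adapted operator processes. Belavkin [2]
removed the adaptedness. His main result [2, Theorem 2] says that relatively
bounded operator-valued kernels form a unital $\star$-algebra, that an explicit
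map $\iota$ represents this algebra in a scale of Fock spaces and turns
counting sums into multiple QS integrals, and that the resulting processes
satisfy
\[
\dd(U^*U)=\dd\Lambda(\bU^\star\bD+\bD^\star\bU+\bD^\star\bD).
\]
The theory is also developed in [3--5]. Related calculi, built on gradient
operators, are due to Lindsay [6] and to Attal and Lindsay [7].

The hard part of the theorem is the identity
$\iota(S)\iota(T)=\iota(S\cdot T)$, and we know of two earlier routes to it. In
the kernel calculus of Maassen, Lindsay and Meyer [8--10] one substitutes one
integral-sum into the other and regroups. For kernels of four arguments this
means following a partition of a finite set into eight parts. In [2] the
identity is computed for product kernels on exponential vectors and then
extended by density. That extension needs a further argument, because the
product kernels do not span a dense subspace in the topology used there (see
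the end of Section 3).

Here we avoid both the regrouping and the approximation. A kernel $T$ can be
viewed as a field of triangular matrices $\hat T$. These act on functions of
three finite sets $(\alpha,\beta,\gamma)$, which carry an indefinite scalar
product exchanging $\alpha$ and $\gamma$. A Fock vector $a$ lifts to such a
function $Ja$. By triangularity $\hat TJa$ does not depend on $\gamma$, and its
integral over $\alpha$ is $\iota(T)a$. In the indefinite product of $\hat SJb$
and $\hat TJa$ the integrations over $\alpha$ and $\gamma$ therefore separate,
leaving the ordinary product $\langle\iota(S)b|\iota(T)a\rangle$. Moving the
matrix $\hat S$ to the other side gives the adjoint and the product formula
together.

The objects $\hat T$, $J$ and the indefinite metric are Belavkin's. They appear
in the last section of [2], after the main theorem, where he remarks that the
multiplicativity can be proved directly in these terms but gives no argument.
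For linear combinations of product kernels this representation is treated in
[4, Theorem 2]. The idea of recovering a Hilbert space from an invariant
subspace on which an indefinite metric is nonnegative goes back to Gupta and
Bleuler [11]. Our contribution is the factorization (3.5) for arbitrary kernels
and the proof built on it. The Schwarz estimate of Section 2 and the passage to
jumps in Section 4 are shortened forms of arguments in [2]. Theorems 1--3 below
together contain all of [2, Theorem 2], with the same constants, and no result
of [2] is assumed.

\section{Kernel operators and QS integrals in Fock scale}

Let $X$ be a Borel space with a $\sigma$-finite measure $\dd x$ and a time
function $t\colon X\to\mathbb R_+$ whose level sets are null, as they are under
the absolute continuity assumed in [2]. A \emph{chain} is a finite subset of
$X$ whose points have distinct times. Chains carry the Guichardet measure [12]
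\[
\int f(\omega)\,\dd\omega=\sum_{n\ge0}\frac1{n!}\int_{X^n}
f(\{x_1,\dots,x_n\})\,\dd x_1\cdots\dd x_n .
\]
Put $X^t=\{x:t(x)<t\}$ and $\omega^t=\omega\cap X^t$. For a function
$\zeta\ge0$ on $X$ write $\zeta(\omega)=\prod_{x\in\omega}\zeta(x)$, so that
$\int\zeta(\omega)\dd\omega=\exp\int\zeta(x)\dd x$. Almost every pair of chains
has no time in common, and for nonnegative or integrable $f$ one has the
sum-integral formula
\begin{equation}\label{si}
\int\sum_{\vartheta\subseteq\omega}f(\vartheta,\omega\setminus\vartheta)\,
\dd\omega=\iint f(\vartheta,\varkappa)\,\dd\vartheta\,\dd\varkappa .
\end{equation}
Indeed, the terms with $|\vartheta|=m$, $|\varkappa|=n$ agree because
$\binom{m+n}{m}/(m+n)!=1/(m!\,n!)$. By iteration the formula holds for
partitions into any number of parts.

Let $\cH$ be the initial Hilbert space, let $\cE(x)$ be a measurable field of
Hilbert spaces of finite or infinite dimension, and put
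$\cH(\omega)=\cH\otimes\bigotimes_{x\in\omega}\cE(x)$. All functions are
assumed measurable; for an operator function this means that it and its adjoint
preserve the measurability of vector functions. The Fock scale consists of the
spaces $\cG(\xi)$, $\xi>0$, of functions $a(\omega)\in\cH(\omega)$ with
\[
\|a\|^2(\xi)=\int\xi^{|\omega|}\|a(\omega)\|^2\,\dd\omega<\infty .
\]
Scalar products and adjoints refer to $\cG(1)$. Operator identities are meant
on $\cG^+=\bigcap_\xi\cG(\xi)$, which is dense in every $\cG(\xi)$. By
\eqref{si} and the binomial theorem,
\begin{equation}\label{split}
\iint p^{|\vartheta|}q^{|\omega|}\|a(\vartheta\sqcup\omega)\|^2\,
\dd\vartheta\,\dd\omega=\|a\|^2(p+q).
\end{equation}
So for $a\in\cG^+$ the point derivative
$\dot a(\vartheta)=a(\vartheta\sqcup\,\cdot\,)$ has all its norms finite for
almost every $\vartheta$. We call an operator \emph{$r$-bounded} if it is
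continuous from $\cG(r^2\xi)$ to $\cG(\xi)$ for every $\xi>0$. (In [2] this
definition is printed without the square. The proof there has the square, and
multiplication by $z^{|\omega|}$, $z>1$, shows that it is needed.)

A \emph{table} is a chain partitioned into four parts,
\[
\bk=\begin{pmatrix}\varkappa^-_0&\varkappa^-_+\\
\varkappa^0_0&\varkappa^0_+\end{pmatrix},\qquad
\inn\bk=\varkappa^-_0\sqcup\varkappa^0_0,\qquad
\out\bk=\varkappa^0_0\sqcup\varkappa^0_+ .
\]
Tables carry the product of four Guichardet measures, and set operations on
them are entrywise. The table $\bx^\mu_\nu$ consists of the single point $x$ in
the place $(\mu,\nu)$. A \emph{weight} $\bz$ is a quadruple of nonnegative
functions on $X$,
\[
\zeta^-_+\in L^1,\qquad \zeta^-_0,\ \zeta^0_+\in L^2,\qquad
\zeta^0_0\in L^\infty,
\]
and $\bz(\bk)=\prod_{\mu,\nu}\zeta^\mu_\nu(\varkappa^\mu_\nu)$. A \emph{kernel}
is an operator function $T(\bk)\colon\cH(\inn\bk)\to\cH(\out\bk)$. Let
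$\|T\|(\bz)$ be the least $C$ such that $\|T(\bk)\|\le C\bz(\bk)$ almost
everywhere. The \emph{relatively bounded} kernels, those for which it is finite
for some weight, form the space $\cU$. They act by
\begin{equation}\label{iota}
[\iota(T)a](\omega)=\sum_{\varkappa^0_0\sqcup\varkappa^0_+=\omega}
\iint T(\bk)\,a(\inn\bk)\,\dd\varkappa^-_0\,\dd\varkappa^-_+ .
\end{equation}
In this section the initial spaces in the domain and in the range of a kernel
are allowed to differ.

Let $B(\bt)$ be an operator from the scale with initial space $\cH(\inn\bt)$ to
the scale with initial space $\cH(\out\bt)$. The multiple QS integral of $B$ is
defined in [2] by
\begin{equation}\label{mult}
[\Lambda_{[0,t)}(B)a](\omega)=
\sum_{\vartheta^0_0\sqcup\vartheta^0_+\subseteq\omega^t}
\iint[B(\bt)\dot a(\inn\bt)](\omega\setminus\out\bt)\,
\dd\vartheta^-_0\,\dd\vartheta^-_+ ,
\end{equation}
where both integrals run over chains in $X^t$. The single integral
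$\Lambda^t(\bD)$ is the case in which $B(\bx^\mu_\nu)=D^\mu_\nu(x)$ and $B$
vanishes on all other tables. We write $\dd U=\dd\Lambda(\bD)$ if
$U^t-U^0=\Lambda^t(\bD)$ for all $t$.

\begin{theorem}
\textup{(i)} Let $\|T\|(\bz)<\infty$, $z=\|\zeta^0_0\|_\infty$ and
$\xi^+>z^2\xi_-$. Take $\varepsilon>0$ so small that
$p=\xi_-^{-1}-\varepsilon$ and $q=\xi^+-\varepsilon$ are positive and
$pq\ge z^2$. Then
\begin{equation}\label{est}
\|\iota(T)a\|(\xi_-)\le\exp\Big\{\|\zeta^-_+\|_1+
\frac{\|\zeta^-_0\|_2^2+\|\zeta^0_+\|_2^2}{2\varepsilon}\Big\}\,
\|T\|(\bz)\,\|a\|(\xi^+),
\end{equation}
and this remains true if the integrand in \eqref{iota} is replaced by its norm.
In particular $\iota(T)$ is $r$-bounded for all $r>z$ and preserves $\cG^+$.

\textup{(ii)} Let $B(\bt)=\iota(L(\bt,\cdot))$, where for some weights
$\bl,\be$
\begin{equation}\label{L}
\|L(\bt,\bk)\|\le C\,\bl(\bt)\,\be(\bk),\qquad \bt\subset X^t .
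\end{equation}
Then $\Lambda_{[0,t)}(B)=\iota(T^t)$ for the kernel
\begin{equation}\label{N}
T^t(\bk)=N_{[0,t)}(L)(\bk):=\sum_{\bt\subseteq\bk^t}L(\bt,\bk\setminus\bt),
\end{equation}
and $\|T^t\|(\bz)\le C$ whenever $\bz\ge\be+1_{X^t}\bl$.
\end{theorem}

\begin{proof}
(i) Let $m(\omega)$ be the right side of \eqref{iota} with the integrand
$\bz(\bk)\|a(\inn\bk)\|$. It suffices to estimate $m$. For a function $f\ge0$
of chains, \eqref{si} gives
\[
\int fm\,\dd\omega=e^{\|\zeta^-_+\|_1}\iiint f(\rho\sqcup\sigma)\,
\zeta^0_+(\rho)\zeta^0_0(\sigma)\zeta^-_0(\tau)\,\|a(\sigma\sqcup\tau)\|\,
\dd\rho\,\dd\sigma\,\dd\tau .
\]
Since $z^2\le pq$, the last integrand is at most the geometric mean of
\[
\varepsilon^{|\rho|}p^{|\sigma|}f(\rho\sqcup\sigma)^2\,
\frac{\zeta^-_0(\tau)^2}{\varepsilon^{|\tau|}}
\qquad\text{and}\qquad
\varepsilon^{|\tau|}q^{|\sigma|}\|a(\sigma\sqcup\tau)\|^2\,
\frac{\zeta^0_+(\rho)^2}{\varepsilon^{|\rho|}} .
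\]
By \eqref{split} their integrals are
$\|f\|^2(\xi_-^{-1})\,e^{\|\zeta^-_0\|_2^2/\varepsilon}$ and
$\|a\|^2(\xi^+)\,e^{\|\zeta^0_+\|_2^2/\varepsilon}$. Apply the Schwarz
inequality and take the supremum over $\|f\|(\xi_-^{-1})\le1$.

(ii) By the binomial theorem, the norms of the terms in \eqref{N} add up to at
most $C\bz(\bk)$. This proves the bound, and by (i) it makes the following
expression absolutely convergent for $a\in\cG^+$ and almost all $\omega$.
Insert \eqref{N} in \eqref{iota} and apply \eqref{si} to both integrals:
\[
[\iota(T^t)a](\omega)=\sum\iiiint L(\bt,\bk)\,a(\inn\bt\sqcup\inn\bk)\,
\dd\varkappa^-_0\,\dd\varkappa^-_+\,\dd\vartheta^-_0\,\dd\vartheta^-_+ .
\]
Here $\bt\subset X^t$, and the sum is over the partitions
$\omega=\vartheta^0_0\sqcup\vartheta^0_+\sqcup\varkappa^0_0\sqcup\varkappa^0_+$.
Summing and integrating first over the entries of $\bk$ gives \eqref{mult}.
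\end{proof}

By (i), the norm of $B(\bt)$ from $\cG(\xi^+)$ to $\cG(\xi_-)$ is at most a
constant times $\bl(\bt)$ when $\xi^+>\|\eta^0_0\|_\infty^2\xi_-$. Thus the
integrands in (ii), which are the only ones we shall meet, satisfy the QS
integrability conditions of [2].

\section{The indefinite metric and the product formula}

Put $\hat\cE(x)=\mathbb C\oplus\cE(x)\oplus\mathbb C$, with the summands
labelled $-<0<+$. For every chain $\omega$,
\[
\hat\cH(\omega):=\cH\otimes\bigotimes_{x\in\omega}\hat\cE(x)
=\bigoplus_i\cH(i^{-1}(0)),
\]
a finite sum over the labellings $i\colon\omega\to\{-,0,+\}$. Let $\bg(x)$
exchange the two copies of $\mathbb C$ in $\hat\cE(x)$. The metric
$\bg=\bigotimes_{x\in\omega}\bg(x)$ then exchanges the summands $i$ and $-i$.

Two labellings $i\le j$ determine a table $[i,j]$, whose $(\mu,\nu)$ entry is
$\{x:i(x)=\mu,\ j(x)=\nu\}$. The points with $i(x)=j(x)\ne0$ do not occur in
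this table, and we call them \emph{idle}. Every table arises from exactly one
pair without idle points. A kernel $T$ is therefore determined by the block
matrices $\hat T(\omega)$ on $\hat\cH(\omega)$ with entries
\[
\hat T(\omega)^i_j=T[i,j]\quad\text{if }i\le j,\qquad
\hat T(\omega)^i_j=0\quad\text{otherwise}.
\]
By \eqref{si}, a change of $T$ on a null set changes $\hat T$ only on a null
set. The product and the involution of kernels are
\begin{equation}\label{prod}
(S\cdot T)[i,k]=\sum_{i\le j\le k}S[i,j]\,T[j,k],\qquad
T^\star[i,j]=T[-j,-i]^* .
\end{equation}
Adding idle points does not affect the right sides. For the product this is
because, at a point idle for $(i,k)$, the label $j$ is forced and the point is
idle in both factors. Hence \eqref{prod} does define kernels, and on every chain
\begin{equation}\label{hat}
\widehat{S\cdot T}=\hat S\,\hat T,\qquad
\widehat{T^\star}=\bg\,\hat T^*\bg .
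\end{equation}
Let $I(\bk)$ be the identity if all the points of $\bk$ lie in $\varkappa^0_0$,
and zero otherwise. Then $\hat I=1$ and $\iota(I)=1$.

These are the operations of [2]. The involution takes the adjoint and exchanges
$\varkappa^-_0$ with $\varkappa^0_+$. In the product, for $\bk=[i,k]$, record
$j$ by the sets $\vartheta^\mu_\nu=\varkappa^\mu_\nu\cap\{j=0\}$ for $\mu<\nu$,
$\sigma=\varkappa^-_+\cap\{j\le0\}$ and $\rho=\varkappa^-_+\cap\{j\ge0\}$. The
sum becomes
\[
\sum_{\vartheta^\mu_\nu\subseteq\varkappa^\mu_\nu}\
\sum_{\substack{\sigma\cup\rho=\varkappa^-_+\\ \sigma\cap\rho=\vartheta^-_+}}
S\begin{pmatrix}\vartheta^-_0\sqcup\vartheta^-_+&\varkappa^-_+\setminus\sigma\\
\varkappa^0_0\sqcup\vartheta^0_+&\varkappa^0_+\setminus\vartheta^0_+\end{pmatrix}
T\begin{pmatrix}\varkappa^-_0\setminus\vartheta^-_0&\varkappa^-_+\setminus\rho\\
\varkappa^0_0\sqcup\vartheta^-_0&\vartheta^-_+\sqcup\vartheta^0_+\end{pmatrix},
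\]
which is formula (2.5) of [2]. We shall not need this expanded form.

We regard a weight as an upper triangular $3\times3$ matrix function with
$\zeta^-_-=\zeta^+_+=1$, and obtain $\bz^\star$ from $\bz$ by exchanging
$\zeta^-_0$ and $\zeta^0_+$. By H\"older's inequality the matrix product of two
weights is a weight.

\begin{theorem}
The space $\cU$ is an associative $\star$-algebra with unit $I$, and
\begin{equation}\label{norms}
\|T^\star\|(\bz)=\|T\|(\bz^\star),\qquad
\|S\cdot T\|(\be\bz)\le\|S\|(\be)\,\|T\|(\bz).
\end{equation}
The map $\iota$ is a unital $\star$-representation of $\cU$ on $\cG^+$:
\[
\iota(T^\star)=\iota(T)^*,\qquad \iota(S\cdot T)=\iota(S)\iota(T).
\]
In particular, if $\|T\|(\bz)<\infty$ and $r>\|\zeta^0_0\|_\infty$, then
$U=\iota(T)$ and $U^*$ are $r$-bounded, and $U^*U=\iota(T^\star\cdot T)$ is
$r^2$-bounded.
\end{theorem}

\begin{proof}
We have $\bz[i,j]=\prod_x\zeta^{i(x)}_{j(x)}(x)$. Hence
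$\bz[-j,-i]=\bz^\star[i,j]$ and $\sum_j\be[i,j]\bz[j,k]=(\be\bz)[i,k]$, which
gives \eqref{norms}. The $\star$-algebra axioms are inherited from matrices
through \eqref{hat}.

Write a labelling as the triple $(\alpha,\beta,\gamma)$ of the sets labelled
$-,0,+$. For $a\in\cG^+$ define $Ja(\omega)\in\hat\cH(\omega)$ by its
components
\[
Ja(\alpha,\beta,\gamma)=a(\beta)\quad\text{if }\alpha=\emptyset,\qquad
Ja(\alpha,\beta,\gamma)=0\quad\text{otherwise}.
\]
The component of $\hat TJa$ at $i=(\alpha,\beta,\gamma)$ is a sum over the
labellings $j\ge i$ that never take the value $-$. Such a $j$ is $0$ or $+$ at
each point of $\alpha\sqcup\beta$, and all the points of $\gamma$ are idle. So
this component \emph{does not depend on $\gamma$}, and it equals
\[
a_T(\alpha,\beta):=\sum_{\varkappa^-_0\sqcup\varkappa^-_+=\alpha}\
\sum_{\varkappa^0_0\sqcup\varkappa^0_+=\beta}T(\bk)\,a(\inn\bk).
\]
By \eqref{si} and Theorem 1(i), the function
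$\beta\mapsto\int\|a_T(\alpha,\beta)\|\,\dd\alpha$ is square integrable, and
\begin{equation}\label{marg}
\int a_T(\alpha,\beta)\,\dd\alpha=[\iota(T)a](\beta).
\end{equation}
Take also $S\in\cU$ and $b\in\cG^+$. As $\bg$ exchanges $\alpha$ and $\gamma$,
formulas \eqref{si} and \eqref{marg} give
\begin{equation}\label{key}
\begin{split}
\int\langle\hat SJb\,|\,\bg\hat TJa\rangle(\omega)\,\dd\omega
&=\iiint\langle b_S(\alpha,\beta)\,|\,a_T(\gamma,\beta)\rangle\,
\dd\alpha\,\dd\gamma\,\dd\beta\\
&=\langle\iota(S)b\,|\,\iota(T)a\rangle .
\end{split}
\end{equation}
The triple integral converges absolutely by the square integrability just
noted.

By \eqref{hat}, $\hat S^*\bg\hat T=\bg\,\widehat{S^\star\cdot T}$ on every
chain. The integrand on the left of \eqref{key} is therefore the same for the
pair $(S,T)$ as for the pair $(I,S^\star\cdot T)$, and so
\[
\langle\iota(S)b\,|\,\iota(T)a\rangle
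=\langle b\,|\,\iota(S^\star\cdot T)a\rangle .
\]
With $T=I$ this says that $\iota(S)^*=\iota(S^\star)$. Since
$\iota(T)a\in\cG^+$, the general case then reads
$\iota(S^\star)\iota(T)=\iota(S^\star\cdot T)$. The last assertion of the
theorem follows from \eqref{norms} and Theorem 1(i).
\end{proof}

We add, for comparison only, the reason why norm approximation by product
kernels does not prove Theorem 2. Take $X=\mathbb R_+$ and
$\cH=\cE(x)=\mathbb C$, and restrict kernels to the tables whose only nonempty
entry is $\varkappa^0_0=\{x,y\}$. This restriction is continuous from every
norm $\|\cdot\|(\bz)$ to $L^\infty(X^2)$. It sends linear combinations of
product kernels to finite sums $\sum_lc_lf_l(x)f_l(y)$ with bounded $f_l$. The
sections of such a sum at fixed $x$ form a precompact subset of $L^\infty(X)$,
while the sections of $1_{\{x+y<1\}}$ for $0<x<1$ are at mutual distance one.
So the kernel in $\cU$ that equals this indicator on these tables, and zero
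elsewhere, is not in the closed span of the product kernels.

\section{Nonadapted QS differentials and the It\^o formula}

By a \emph{step process} we mean a jointly measurable family of kernels $T^t$,
$t\ge0$, defined at every table, with two properties:
\begin{itemize}
\item[(a)] $T^s(\bk)=T^t(\bk)$ whenever $\bk^s=\bk^t$;
\item[(b)] for each $t$ there are a constant $C$ and a weight $\bz$ such that
$\|T^s(\bk)\|\le C\bz(\bk)$ for all $s\le t$ and all $\bk$.
\end{itemize}
No adaptedness is required. By (a), the right limit
$T^{t]}(\bk)=\lim_{s\downarrow t}T^s(\bk)$ is attained for $s$ close to $t$.
Step processes form a $\star$-algebra: (a) is preserved because the right sides
of \eqref{prod} involve only points of the given table, and (b) is preserved as
in the proof of \eqref{norms}.

The processes of [2, Theorem 2] are $T^t=N_{[0,t)}(L)$, with $L$ satisfying a
bound \eqref{L} for each $t$. They are step processes once $L$ is set to zero
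on the null set where one of the bounds for $t=1,2,\dots$ fails. By \eqref{si}
this changes $T^t$ only on a null set of tables independent of $t$, so it
changes the matrices \eqref{UG} below only for a null set of $x$.

For a kernel $T$ let $\dot T(x)$ be the upper triangular matrix of kernels
\[
\dot T(x)^\mu_\nu(\bk)=T(\bx^\mu_\nu\sqcup\bk),\qquad\mu\le\nu,
\]
where $\bx^-_-$ and $\bx^+_+$ mean the empty table. We view it as one kernel
with the initial space $\cH\otimes\hat\cE(x)$. With a step process we associate
$U^t=\iota(T^t)$ and the triangular operator matrices
\begin{equation}\label{UG}
\bU(x)=\iota\big(\dot T^{t(x)}(x)\big),\qquad
\bG(x)=\iota\big(\dot T^{t(x)]}(x)\big),\qquad \bD=\bG-\bU .
\end{equation}
Almost no table has a point at the time $t(x)$. Hence the $(-,-)$ and $(+,+)$
entries of both $\bU(x)$ and $\bG(x)$ equal $U^{t(x)}$, and those of $\bD(x)$
vanish. For such matrices put $\bU^\star(x)=\bg(x)\bU(x)^*\bg(x)$.

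\begin{theorem}
For every step process,
\begin{equation}\label{diff}
\dd U=\dd\Lambda(\bD),\qquad \dd U^*=\dd\Lambda(\bD^\star).
\end{equation}
If $T^t=N_{[0,t)}(L)$, so that $U^t=\Lambda_{[0,t)}(B)$ as in Theorem 1, then
$D^\mu_\nu(x)=\Lambda_{[0,t(x))}\big(B(\bx^\mu_\nu\sqcup\,\cdot\,)\big)$.
For any two step processes,
\begin{equation}\label{two}
\dd(U_1U_2)=\dd\Lambda(\bG_1\bG_2-\bU_1\bU_2).
\end{equation}
In particular, the nonadapted It\^o formula holds:
\begin{equation}\label{ito}
\dd(U^*U)=\dd\Lambda(\bG^\star\bG-\bU^\star\bU)
=\dd\Lambda(\bU^\star\bD+\bD^\star\bU+\bD^\star\bD).
\end{equation}
\end{theorem}

\begin{proof}
By (a), the increment of $s\mapsto T^s(\bk)$ is the sum of its jumps at the
points of $\bk$:
\[
T^t(\bk)-T^0(\bk)=\sum_{\bx\subseteq\bk^t}K(\bx,\bk\setminus\bx),\qquad
K(\bx,\bk)=\big(T^{t(x)]}-T^{t(x)}\big)(\bx\sqcup\bk),
\]
where $\bx$ runs over one-point tables. By (b),
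$\|K(\bx,\bk)\|\le2C\bz(\bx)\bz(\bk)$ for $t(x)<t$. Also
$\iota(K(\bx^\mu_\nu,\cdot))=D^\mu_\nu(x)$. So Theorem 1(ii) gives
$U^t-U^0=\Lambda^t(\bD)$.

If $T^t=N_{[0,t)}(L)$, the terms of $T^t(\bx\sqcup\bk)$ that appear as $t$
passes $t(x)$ are those indexed by $\bx\sqcup\bt$ with
$\bt\subseteq\bk^{t(x)}$. Thus
$K(\bx,\cdot)=N_{[0,t(x))}(L(\bx\sqcup\,\cdot\,,\cdot))$, and Theorem 1(ii)
gives the stated formula for $D^\mu_\nu(x)$.

Finally, the matrix of the kernel $\dot T(x)$ on a chain $\omega$ is just
$\hat T(x\sqcup\omega)$. By \eqref{hat}, the map $T\mapsto\dot T(x)$ therefore
preserves products and sends $T^\star$ to $\bg(x)\dot T(x)^\star\bg(x)$. Apply
Theorem 2 with the initial space $\cH\otimes\hat\cE(x)$. It shows that the maps
taking a step process to $\bU(x)$ and to $\bG(x)$ both preserve products and
$\star$. The formula $\dd U=\dd\Lambda(\bG-\bU)$, applied to the step processes
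$T^\star$ and $T_1\cdot T_2$, now gives the rest of \eqref{diff} and
\eqref{two}. For \eqref{ito} take $T_1=T^\star$, $T_2=T$ and substitute
$\bG=\bU+\bD$.
\end{proof}

\begin{corollary}
Let the step process be adapted, in the sense that
$\hat T^t(\omega)=\hat T^t(\omega^t)\otimes1$. Then
$\bU(x)=U^{t(x)}\otimes1$, and \eqref{ito} takes the Hudson--Parthasarathy form
\[
\dd(U^*U)=\dd\Lambda(U^*\bD+\bD^\star U+\bD^\star\bD),\qquad
(\bD^\star\bD)^\mu_\nu=(D^0_{-\mu})^*D^0_\nu .
\]
\end{corollary}

Indeed, $x\notin X^{t(x)}$, so that
$\hat T^{t(x)}(x\sqcup\omega)=\hat T^{t(x)}(\omega)\otimes1$. Only the middle
index contributes to $\bD^\star\bD$, since the last row of $\bD$ and the first
column of $\bD^\star$ vanish.

We have used a single Hilbert norm in each $\cE(x)$, as in [3]; the kernels of
[2, Theorem 2] also act between these spaces. In [2] the fibres may in addition
be rigged, $\cE(x)\subseteq\mathcal K\subseteq\cE_-(x)$, and adjoints may be
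taken in the pairing of $\mathcal K$. This case is included. The Riesz isometry
identifies the dual $\cE_-(x)$ with $\cE(x)$. It turns those adjoints into
ours, and the embedding $\cE(x)\subseteq\cE_-(x)$ into a contraction $e(x)$.
The corresponding embedding of Fock spaces is $\iota(Q)$, where
$\hat Q(\omega)=1\otimes\bigotimes_{x\in\omega}\operatorname{diag}(1,e(x),1)$.
Applying Theorems 1--3 to $T^\star\cdot Q\cdot T$, with $Q$ constant in time,
gives the bounds, the product formula and \eqref{ito} in the rigged scale.

\section{References}

\begin{enumerate}
\item Hudson R.L., Parthasarathy K.R., \textit{Quantum Ito's formula and
stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\item Belavkin V.P., \textit{A quantum nonadapted It\^o formula and stochastic
analysis in Fock scale}, J. Funct. Anal. \textbf{102} (1991), 414--447;
arXiv:math-ph/0512076.

\item Belavkin V.P., \textit{A nonadapted stochastic calculus and non
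stationary evolution in Fock scale}, in: Quantum Probability and Related Topics
\textbf{6}, 137--179, World Scientific, 1991; arXiv:math/0512509.

\item Belavkin V.P., \textit{Chaotic states and stochastic integration in
quantum systems}, Russian Math. Surveys \textbf{47}:1 (1992), 53--116;
arXiv:math/0512265.

\item Belavkin V.P., Brown M.F., \textit{Multiple Q-adapted integrals and It\^o
formula of noncommutative stochastic calculus in Fock space}, arXiv:1112.0159.

\item Lindsay J.M., \textit{Quantum and non-causal stochastic calculus},
Probab. Theory Related Fields \textbf{97} (1993), 65--80.

\item Attal S., Lindsay J.M., \textit{Quantum stochastic calculus with maximal
operator domains}, Ann. Probab. \textbf{32} (2004), 488--529.

\item Maassen H., \textit{Quantum Markov processes on Fock space described by
integral kernels}, in: Quantum Probability and Applications II, Lecture Notes
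in Math. \textbf{1136}, Springer, 1985.

\item Lindsay J.M., Maassen H., \textit{An integral kernel approach to noise},
in: Quantum Probability and Applications III, Lecture Notes in Math.
\textbf{1303}, 192--208, Springer, 1988.

\item Meyer P.A., \textit{Quantum Probability for Probabilists}, Lecture Notes
in Math. \textbf{1538}, Springer, 1993.

\item Gupta S.N., \textit{Theory of longitudinal photons in quantum
electrodynamics}, Proc. Phys. Soc. A \textbf{63} (1950), 681--691; Bleuler K.,
\textit{Eine neue Methode zur Behandlung der longitudinalen und skalaren
Photonen}, Helv. Phys. Acta \textbf{23} (1950), 567--586.

\item Guichardet A., \textit{Symmetric Hilbert Spaces and Related Topics},
Lecture Notes in Math. \textbf{261}, Springer, 1972.
\end{enumerate}

\end{document}
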